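\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\O{\mathcal O}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\lan{\langle}
\def\ran{\rangle}
\def\ft{\operatorname{ft}}
\def\tr{\operatorname{tr}}

\title[The J-function of the point by a dimension count]
{The permutation-equivariant \\ J-function of the point \\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Givental's formula for the small J-function of the point in permutation-equivariant quantum K-theory. Polynomials in the differences of $n$ marked points on the affine line define sections of powers of the cotangent line bundle at infinity. A dimension count, in which the symmetric group plays no part, shows that they exhaust the sheaf cohomology.
\end{abstract}

\maketitle

\section*{Preface}

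Permutation-equivariant quantum K-theory begins with one explicit computation. In \cite{G1}, Givental found how $S_n$ acts on the cohomology of the powers of a cotangent line bundle on $\M_{0,n+1}$, and assembled the characters into an exponential. His proof relies on Kapranov's presentation \cite{Kap} of the moduli space as an iterated blow-up of $\CC P^{n-2}$. Milanov's variant \cite{Mi} also passes through the direct image on $\CC P^{n-2}$. The formula can be extracted from two more general theorems as well. One is the description of the big J-function in \cite{G3}, which comes from Lefschetz' formula and adelic characterization. The other is the recent equivariant string equation of Amini, Chou, Herr and Lee \cite{ACHL}, proved by separating the contributions of rational tails, or alternatively by wall-crossing for weighted curves.

Without the group action, the problem is settled by an easy induction: forget the marked points one at a time. The obstacle in the equivariant case is that forgetting one point destroys the symmetry. In \cite{ACHL} it is overcome by forgetting whole cycles of points at once.

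The purpose of this note is to show that the easy induction is enough. An injective map of $S_n$-modules of equal finite dimension is an isomorphism, however asymmetrically the dimensions were computed, and in our problem the injective map can simply be written down. The resulting proof uses no birational model of $\M_{0,n+1}$, no fixed point formula, and no equivariant direct images. Its only geometric input is the map forgetting a single point.

\section*{$S_n$-equivariant correlators of the point}

For $n\geq 2$, let $\M_{0,n+1}$ be the moduli space of stable genus-$0$ curves with marked points $p_0,p_1,\dots,p_n$. It is a smooth irreducible projective variety, in which smooth curves form a dense open set. Denote by $L$ the bundle of cotangent lines at $p_0$. The group $S_n$ renumbers $p_1,\dots,p_n$, and so acts on the moduli space and on $L$. For $h\in S_n$, put
\[ T_h(q):=\sum_{m\geq 0}q^m\sum_{i\geq 0}(-1)^i\tr_h H^i(\M_{0,n+1};L^m), \]
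and write $l_k(h)$ for the number of $k$-cycles of $h$.

Let $\Lambda$ be a $\lambda$-algebra, that is, a commutative $\QQ$-algebra with ring endomorphisms $\Psi^k$, $k\geq 1$, such that $\Psi^1=\operatorname{id}$ and $\Psi^k\Psi^l=\Psi^{kl}$. For $\nu\in\Lambda$, the correlators of \cite{G1} are
\begin{equation}\label{cor}
\Big\lan \nu,\dots,\nu,\frac{1}{1-qL}\Big\ran_{0,n+1}^{S_n}:=
\frac{1}{n!}\sum_{h\in S_n}T_h(q)\prod_{k>0}\Psi^k(\nu)^{l_k(h)}.
\end{equation}

\medskip

{\tt Example 1.} {\em The topological meaning.} If $\nu$ is a vector bundle on a space $Y$, and $\Lambda=K^0(Y)\otimes\QQ$, then (\ref{cor}) is the $S_n$-invariant part of $\sum_{m,i}q^m(-1)^iH^i(\M_{0,n+1};L^m)\otimes\nu^{\otimes n}$. Indeed, invariants are computed by averaging traces. By the splitting principle, we may assume that $\nu$ is a sum of line bundles $x_a$. Then $h$ permutes the summands $x_{a_1}\otimes\cdots\otimes x_{a_n}$ of $\nu^{\otimes n}$, and fixes those whose indices are constant along its cycles. Each $k$-cycle thus contributes the factor $\sum_a x_a^k=\Psi^k(\nu)$ to the trace. Formula (\ref{cor}) is the extension of this construction to arbitrary $\nu$ and $\Lambda$.

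\medskip

{\tt Example 2.} {\em Three marked points.} The space $\M_{0,3}$ is a point, represented by $(\CC P^1;\infty,1,-1)$. The transposition is realized by $z\mapsto -z$, and acts on $L$ by $-1$. Hence the correlator with $n=2$ equals
\[ \frac{\nu^2}{2(1-q)}+\frac{\Psi^2(\nu)}{2(1+q)}. \]

\section*{The small J-function}

We assign weight $k$ to $\Psi^k(\nu)$, so that (\ref{cor}) has weight $n$. The identity below is proved in each weight separately. It therefore holds formally, as well as in any completion of $\Lambda$ where the series converge.

\medskip

{\tt Theorem} (Givental \cite{G1}). {\em For every $\lambda$-algebra $\Lambda$ and every $\nu\in\Lambda$, the series
\[ J_{pt}(\nu):=1-q+\nu+\sum_{n\geq 2}\Big\lan \nu,\dots,\nu,\frac{1}{1-qL}\Big\ran_{0,n+1}^{S_n} \]
is given by
\[ J_{pt}(\nu)=(1-q)\exp\Big(\sum_{k>0}\frac{\Psi^k(\nu)}{k(1-q^k)}\Big). \]}

\medskip

{\tt Proof.} Let $A_n=\bigoplus_m A_n^m$ be the graded subalgebra of $\CC[z_1,\dots,z_n]$ generated by the differences $z_i-z_j$. It is a polynomial algebra in $n-1$ variables of degree $1$. We will show that for all $n\geq 2$ and $m\geq 0$, as $S_n$-modules,
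\begin{equation}\label{main}
H^0(\M_{0,n+1};L^m)\cong A_n^m,\qquad H^{>0}(\M_{0,n+1};L^m)=0.
\end{equation}

Consider the map $\ft:\M_{0,n+2}\to\M_{0,n+1}$ forgetting $p_{n+1}$. By Knudsen's construction \cite{Kn}, it is the universal curve. Let $D\cong\M_{0,n+1}$ be its section defined by $p_0$, so that $\O(D)|_D=L^{-1}$ by the definition of $L$. Write $L'$ for the cotangent line bundle at $p_0$ on $\M_{0,n+2}$. We need two standard facts.

\smallskip

(a) {\em $H^*(\M_{0,n+2};\ft^*E)=H^*(\M_{0,n+1};E)$ for any vector bundle $E$.} Indeed, $\ft$ is flat and proper, and its fibers have $h^0(\O)=1$ and $h^1(\O)=0$. Thus $R\ft_*\O=\O$ by base change, and the projection formula applies.

\smallskip

(b) {\em The natural map $\ft^*L\to L'$ identifies $L'$ with $(\ft^*L)(D)$.} This map pulls covectors back along the contraction of a curve to its stabilization. Outside $D$, the contraction is an isomorphism near $p_0$. Near $D$, take a fiberwise coordinate $w$ centered at $p_0$, so that $t=w(p_{n+1})$ is a local equation of $D$. The blow-up separating $p_0$ from $p_{n+1}$ replaces $w$ with the coordinate $u=w/t$. Since $dw=t\,du$ along the fibers, the map has a simple zero along $D$.

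\medskip

{\em Step 1: polynomials are sections.} On a smooth curve, choose a coordinate $z$ with $z(p_0)=\infty$. Put $z_i=z(p_i)$, and let $\omega$ be the covector $d(1/z)$ at $p_0$. A change $z\mapsto az+b$ multiplies each $z_i-z_j$ by $a$, and divides $\omega$ by $a$. So, for $f\in A_n^m$, the expression
\[ f(z_1,\dots,z_n)\,\omega^m \]
is a well-defined section of $L^m$ over the locus of smooth curves. It vanishes identically only if $f=0$, and its formation commutes with renumbering the points.

These sections extend to the whole of $\M_{0,n+1}$. For $(z_1-z_2)\,\omega$, this follows by induction on $n$. The space $\M_{0,3}$ has no boundary, and the map $\ft^*L\to L'$ takes this section on $\M_{0,n+1}$ to a regular section on $\M_{0,n+2}$ given on smooth curves by the same formula. By symmetry, all $(z_i-z_j)\,\omega$ extend, and hence so do their products. We obtain an $S_n$-equivariant injection
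\begin{equation}\label{inj}
A_n^m\hookrightarrow H^0(\M_{0,n+1};L^m).
\end{equation}

\medskip

{\em Step 2: there is nothing else.} Ignoring the group, we prove by induction on $n$ that $L^m$ has no higher cohomology for $m\geq 0$, and that
\begin{equation}\label{dim}
\sum_{m\geq 0}q^m\dim H^0(\M_{0,n+1};L^m)=\frac{1}{(1-q)^{n-1}}.
\end{equation}
For $n=2$ the moduli space is a point, and both claims are clear. To pass from $n$ to $n+1$, use (b) to filter $(L')^m$ by the order of the pole along $D$:
\[ \ft^*L^m\subset(\ft^*L^m)(D)\subset\cdots\subset(\ft^*L^m)(mD)=(L')^m. \]
By (a), the first term has the same cohomology as $L^m$. The successive quotients are the bundles $L^{m-1},\dots,L,\O$ on $D\cong\M_{0,n+1}$. By the induction hypothesis, none of these $m+1$ pieces has higher cohomology. The long exact sequences show that $(L')^m$ has none either, and that
\[ \dim H^0(\M_{0,n+2};(L')^m)=\sum_{j=0}^m\dim H^0(\M_{0,n+1};L^j). \]
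This multiplies the series (\ref{dim}) by $1/(1-q)$, completing the induction.

The right side of (\ref{dim}) is the Poincar\'e series of $A_n$. Therefore (\ref{inj}) is an isomorphism, and (\ref{main}) is proved.

\medskip

{\em Step 3: summation.} A permutation $h$ permutes the monomials in $\CC[z_1,\dots,z_n]$, and fixes those whose exponents are constant along its cycles. Its graded trace is thus $\prod_k(1-q^k)^{-l_k(h)}$. Since
\begin{equation}\label{split}
\CC[z_1,\dots,z_n]=A_n\otimes\CC[z_1+\cdots+z_n],
\end{equation}
with the trivial action on the second factor, (\ref{main}) yields
\[ T_h(q)=(1-q)\prod_{k>0}(1-q^k)^{-l_k(h)}. \]
There are $n!/\prod_k k^{l_k}l_k!$ permutations with given $l_1,l_2,\dots$. Hence the correlator (\ref{cor}) equals
\[ (1-q)\sum_{l_1+2l_2+\cdots=n}\ \prod_{k>0}\frac{1}{l_k!}\left(\frac{\Psi^k(\nu)}{k(1-q^k)}\right)^{l_k}. \]
This is the weight-$n$ part of $(1-q)\exp\sum_{k>0}\Psi^k(\nu)/k(1-q^k)$. The parts of weight $0$ and $1$ are $1-q$ and $\nu$, the two initial terms of $J_{pt}(\nu)$. $\square$

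\medskip

The $q$-exponential of the symmetrized theory can also be read off from (\ref{main}).

\medskip

{\tt Corollary} (\cite{G1}, Corollary 1). {\em For $\Lambda=\QQ[[x]]$ with $\Psi^k(x)=x^k$,
\[ J_{pt}(x)=(1-q)\sum_{n\geq 0}\frac{x^n}{(1-q)(1-q^2)\cdots(1-q^n)}. \]}

{\tt Proof.} With $\nu=x$, the correlator (\ref{cor}) is $x^n$ times the Poincar\'e series of $A_n^{S_n}$. By (\ref{split}), that series is $1-q$ times the Poincar\'e series of the algebra of symmetric polynomials, which has free generators of degrees $1,\dots,n$. $\square$

\medskip

{\tt Remark.} The ingredients of the proof have a history. Fact (b) is the comparison of cotangent lines behind Witten's string equation \cite{W}. The sections $(z_i-z_j)\,\omega$ span the linear system of Kapranov's map to $\CC P^{n-2}$. The vanishing and the dimensions in Step 2 are special cases of results of Pandharipande \cite{P}; see also Lee \cite{Lee} for the Euler characteristics. Step 2 itself is the one-bundle case of the inductions in \cite{P} and in the appendix of Lee and Qu \cite{LQ}. The latter also lifts sections along the forgetful map, and expresses in a footnote the hope that the method might help to produce an $S_n$-equivariant formula. The algebra of sections of all products of cotangent line bundles is studied by Polishchuk and Rains \cite{PR}. Step 3 is the summation of \cite{G1}, with traces found by counting fixed monomials as in \cite{Mi}. What this note contributes is the observation that the injection (\ref{inj}) turns the non-equivariant count into a proof of the equivariant theorem.

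\end{document}
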